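\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\Cliff}{Cliff}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}

\title{A Short Proof of the Classification of Betti Tables\\
of Canonical Curves of Genus 9}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sagraloff showed that smooth canonical curves of genus 9 have exactly nine
Betti tables, and characterized each of them by special linear series. We give
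a short proof that needs no computer calculation and no theory of adjoint
surfaces. The main case is that of a pentagonal curve without a $g^2_7$. Here
the series residual to a pencil of degree 5 maps the curve into a unique quadric
of $\PP^4$. The rulings of this quadric count the pencils with their
multiplicities, and its Clifford algebra computes the syzygies.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

Let $C\subset\PP^8$ be a smooth non-hyperelliptic curve of genus 9 in its
canonical embedding, over an algebraically closed field $\Bbbk$ of
characteristic 0. Its homogeneous coordinate ring is Gorenstein of regularity 3,
with a Hilbert function that does not depend on $C$. Hence the graded Betti
numbers $\beta_{ij}$ are determined by the three numbers $b_p=\beta_{p,p+1}$,
$p=4,5,6$ (cf.\ \cite[Chapter 9]{E05}):
\[
\begin{array}{c|cccccccc}
 &0&1&2&3&4&5&6&7\\ \hline
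0&1&-&-&-&-&-&-&-\\
1&-&21&64+b_6&70+b_5&b_4&b_5&b_6&-\\
2&-&b_6&b_5&b_4&70+b_5&64+b_6&21&-\\
3&-&-&-&-&-&-&-&1
\end{array}
\]
Green's conjecture relates the vanishing of these numbers to the Clifford index.
We quote two known cases. One is Petri's theorem \cite{SD73}, by which $b_6=0$
unless $C$ is trigonal. The other is the following.

\begin{theorem}[Hirschowitz--Ramanan \cite{HR98}, Voisin \cite{V05}]\label{HRV}
If $C$ has no $g^1_5$, then $b_4=0$, and hence $b_5=b_6=0$.
\end{theorem}

A finer question asks for the values of the Betti numbers. Schreyer answered it
up to genus 8 in \cite{S86} and proposed a list for genus 9 in \cite{S03}.
Sagraloff settled genus 9 in his thesis \cite{Sa06}. Following him, we give a
pencil $A$ of degree 5 on a curve of gonality 5 the \emph{multiplicity}
$m_A=1,2$ or $3$ according as $(h^0(2A),h^0(3A))$ is $(3,7)$, $(4,7)$ or
$(4,8)$. No other values occur (Section~\ref{pent}).

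\begin{theorem}[Sagraloff]\label{main}
The Betti table of $C$ is given by the first line of the following list that
applies to $C$.
\[
\begin{array}{l|c}
C\text{ has}&(b_4,b_5,b_6)\\ \hline
\text{a }g^1_3&(84,35,6)\\
\text{a }g^2_6\text{ or a }g^3_8&(64,20,0)\\
\text{a }g^1_4\text{ and a }g^2_7&(44,5,0)\\
\text{a }g^1_4&(24,5,0)\\
\text{a }g^2_7&(24,0,0)\\
\text{a }g^1_5&(4k,0,0)\\
\text{none of these}&(0,0,0)
\end{array}
\]
In the third line one may replace ``a $g^2_7$'' by ``a base point free $g^1_5$
or $g^2_7$''. In the sixth line $k=\sum_A m_A$ is the number of pencils of
degree 5 counted with multiplicity, and $k\le3$. All nine tables occur.
\end{theorem}

The proof in \cite{Sa06} works with singular models of $C$ on three rational
surfaces. It studies their adjoint series by Reider's method, resolves the
resulting surfaces, treats multiple pencils separately, and finds the ranks of
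the constant maps in several mapping cones with Macaulay2. We know of no other
proof of the whole theorem. Canning and Larson \cite{CL21} rederived the
splitting types that appear in it. Kemeny \cite{K18} showed in arbitrary genus,
under transversality hypotheses which exclude multiple pencils, that the last
linear Betti number counts the minimal pencils.

Like \cite{S86} and \cite{Sa06}, we start from the equations of $C$ on the
scroll of a pencil $A$, and we take the last line of the list from
Theorem~\ref{HRV}. Proposition~\ref{formula} expresses $b_p$ through vector
bundles on $\PP^1$. For a pentagonal curve it leaves a skew $4\times4$ matrix
$\theta$ with entries in the 5-dimensional space $H^0(K-A)$. We regard its
Pfaffian $Q$ as a quadric \emph{in $\PP^4$}. This matters for multiple pencils,
where $Q$ vanishes identically on the scroll but is not zero. There are two
cases.

\medskip
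\noindent\textbf{I.} ($C$ \emph{has a} $g^2_7$.) This happens exactly when
$Q=0$. Then $\theta$ is concentrated in one row and column, and $b_4=24$ can be
read off.

\medskip
\noindent\textbf{II.} ($C$ \emph{has no} $g^2_7$.) Then $Q$ is the only quadric
containing the image of $C$ under $|K-A|$. Its rulings give the other pencils
and all multiplicities at once. The Clifford relations among the coefficients
of $\theta$ reduce the computation of $b_4$ to inclusion matrices of subsets of
a set with at most five elements.

\medskip
Several ingredients are not new. The trigonal and tetragonal Betti numbers, and
the use of determinantal conics, go back to \cite{S86}. The splitting types in
Lemma~\ref{types}, the $2\times3$ matrices in its proof, the map $\alpha$, and
the form $K-A-B-p$ of a third pencil appear in \cite{Sa06}. The wedge product in
Proposition~\ref{formula} is a version of a lemma of Martens and Schreyer
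\cite{MS86}, see also \cite{B15}. What we add is the uniform treatment through
$Q$, the rank computation by hand, and a direct passage between linear series
and conics in the tetragonal case.

\medskip
\noindent\textit{Notation.} Line bundles on $C$ are written additively, and $K$
is the canonical bundle. We say that $C$ has a $g^r_n$ if some line bundle $L$
of degree $n$ has $h^0(L)\ge r+1$. Riemann--Roch reads
$h^0(L)-h^0(K-L)=\deg L-8$.

\section{Background}

\subsection{Special linear series}\label{series}

We use two classical tools. The first is the \emph{pencil trick}
\cite[p.~126]{ACGH85}. If $u,v\in H^0(B)$ are independent with common zero
divisor $Z$, then the pairs $(y,y')\in H^0(L)^2$ with $yu+y'v=0$ form a space of
dimension $h^0(L-B+Z)$. For a base point free pencil $A$ this gives
\begin{equation}\label{trick}
h^0(L+A)+h^0(L-A)\ge 2h^0(L).
\end{equation}

The second is the description of quadrics of rank at most 4 \cite{AM67}. A
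\emph{splitting} of $L$ is a decomposition $L=B+B'+Z$ into two base point free
pencils and an effective divisor. Multiplication gives a $2\times2$ matrix of
sections of $L$, whose determinant lies in the kernel of
$S^2H^0(L)\to H^0(2L)$. This quadric has rank 3 if the two pencils coincide, and
rank 4 otherwise. Conversely, a nonzero quadric in the kernel has rank at least
3. If its rank is 3 or 4, it comes from exactly one splitting, up to the order
of $B$ and $B'$: the pencils are cut out by the rulings and $Z$ by the vertex.

\begin{lemma}\label{gon}
If $C$ has a $g^2_n$, it has a $g^1_{n-2}$. If $C$ has a $g^3_n$ with $n\le8$,
it has a pencil of degree at most $n/2$.
\end{lemma}

\begin{proof}
No smooth plane curve has genus 9. So some divisor of degree 2 imposes at most
one condition on a given net. If $L$ is a $g^3_n$ with $n\le8$, then
$h^0(2L)\le9<10$. Hence four independent sections satisfy a quadratic relation,
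and $L$ has a splitting.
\end{proof}

In particular $\Cliff(C)=1,2,3$ if and only if $C$ has gonality $3,4,5$.

\subsection{The scroll of a pencil}

Let $A$ be base point free of degree $d\in\{3,4,5\}$ with
$G=H^0(A)=\langle s,t\rangle$, and let $\pi:C\to\PP^1$ be the associated map.
The kernel $E$ of the trace $\pi_*K\to\OO(-2)$ is a direct summand of $\pi_*K$,
and
\[
E=\textstyle\bigoplus_{i=1}^{d-1}\OO(e_i),\qquad
e_1\ge\dots\ge e_{d-1}\ge0,\qquad \sum e_i=10-d .
\]
We have $H^0(E(-j))=H^0(K-jA)$ for $j\ge0$. Put $V=H^0(K)$ and $F=H^0(K-A)$, so
that $\dim F=10-d$. The curve $C$ is embedded in $X=\PP(E)$. We write $H$ for
the tautological class on $X$, $R$ for a fibre, and $x_i\in H^0(E(-e_i))$ for the
fibre coordinates. The image of $X$ in $\PP^8$ is a rational normal scroll. It
is projectively normal, and its ideal has a linear resolution with
$\beta_{p,p+1}=p\binom{10-d}{p+1}$, the Eagon--Northcott complex.

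Let $\II\subset\cS=\Sym E$ be the graded ideal sheaf of $C$, and put $N=\II_2$.
We need the structure theorem for covers of low degree. Square brackets denote a
shift of the grading.

\begin{theorem}[{\cite[Sections 4 and 6]{S86}, \cite{CE96}, \cite{C96}}]
\label{structure}
We have $\II_1=0$. If $d=3$, then $N=0$. If $d=4$, then $N$ has rank 2 and
degree 4, and a local basis of $N$ is a regular sequence generating $\II$. If
$d=5$, then $N$ has rank 5 and degree 6, and there is an exact sequence
\[
0\to\OO(3)\otimes\cS[-5]\to N^*(3)\otimes\cS[-3]
\xrightarrow{\ \psi\ }N\otimes\cS[-2]\to\II\to0 .
\]
Here $\psi:\wedge^2N^*\to E(-3)$ is alternating, and the inclusion
$N\subset S^2E$ is given by its $4\times4$ Pfaffians.
\end{theorem}

Since $\II_1=0$ and $C$ is integral,
\begin{equation}\label{irr}
\text{no nonzero element of $N\otimes\Bbbk(\PP^1)$ is a product of two linear
forms over $\Bbbk(\PP^1)$.}
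\end{equation}
The next lemma turns determinantal equations into linear series.

\begin{lemma}\label{factor}
Let $U,U'$ be nonzero vector bundles on $\PP^1$, and let $\mu:U\otimes U'\to E$
be a pairing without left or right kernel whose $2\times2$ minors vanish on $C$.
Then there are a line bundle $L$ on $C$ and injections $U\to\pi_*L$,
$U'\to\pi_*(K-L)$.
\end{lemma}

\begin{proof}
The image $L$ of $\pi^*U\to\pi^*U'^*\otimes K$ is a line bundle, and $\mu$ is the
product of two maps $\pi^*U\to L$ and $\pi^*U'\to K-L$. Their adjoints are
injective because $\mu$ has no kernel.
\end{proof}

\subsection{Syzygies}

\begin{proposition}\label{formula}
For $p\ge2$ we have
\[
\beta_{p,p+1}=p\binom{10-d}{p+1}+\binom{10-d}{p-1}\,h^0(N(1-p))+\dim\ker\alpha_p .
\]
The last term is present only for $d=5$, where
\begin{gather*}
\alpha_p:\wedge^{p-2}F\otimes H^0(N^*(5-p))\longrightarrow
\wedge^{p-1}F\otimes H^0(N^*(p-3))^*,\\
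\alpha_p(\omega\otimes w)(w')=\omega\wedge\psi(w,w').
\end{gather*}
\end{proposition}

\begin{proof}
Put $n=p-1$. The ideal of $C$ modulo the ideal of the scroll is
$J=\bigoplus_qH^0(\II_q)$. As $J_1=0$ and the ideal of the scroll has a linear
resolution, the long exact sequence of $\Tor$ shows that $\beta_{p,p+1}$ is
$p\binom{10-d}{p+1}$ plus the dimension of $\Tor_n(J,\Bbbk)_{n+2}$. By the Koszul
complex this space is $H^0(\KK_n)$, where
\[
\KK_n=\ker\bigl(\wedge^nV\otimes N\to\wedge^{n-1}V\otimes\II_3\bigr).
\]

The bundle $M=\ker(V\otimes\OO\to E)$ has no cohomology, so it is a sum of copies
of $\OO(-1)$. We identify $M=F\otimes\OO(-1)$ by means of the connecting
isomorphism
\begin{equation}\label{ident}
F=H^0(E(-1))\xrightarrow{\ \sim\ }H^1(M(-1)).
\end{equation}
The Koszul complex
$0\to\wedge^nM\to\wedge^nV\otimes\OO\xrightarrow{\partial}
\wedge^{n-1}V\otimes E\xrightarrow{\partial}\wedge^{n-2}V\otimes S^2E$
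is exact. For $d\le4$ the map $E\otimes N\to\II_3$ is injective. Hence
$\KK_n=\wedge^nM\otimes N$, and we are done.

For $d=5$ the kernel of $E\otimes N\to\II_3$ is $N^*(3)$. So $\partial$ maps
$\KK_n$ onto the sheaf of those cycles in $\wedge^{n-1}V\otimes E\otimes N$ which
lie in $\wedge^{n-1}V\otimes N^*(3)$. By Theorem~\ref{structure} the map
$E\otimes N^*(3)\to S^2E\otimes N$ is injective, so this sheaf is
$\wedge^{n-1}M\otimes N^*(3)$. We obtain
\begin{equation}\label{seq}
0\to\wedge^nM\otimes N\to\KK_n\to\wedge^{n-1}M\otimes N^*(3)\to0 .
\end{equation}
It remains to identify the connecting map $\delta$ of \eqref{seq} with
$\pm\alpha_p$ under Serre duality. For $n=1$, \eqref{seq} is the pull-back along
$\psi$ of $0\to M\otimes N\to V\otimes N\to E\otimes N\to0$. Wedge product with
$\omega\in\wedge^{n-1}F$ maps the sequence for $n=1$, twisted by $\OO(1-n)$, to
the sequence for $n$. Thus $\delta(\omega\otimes w)=\pm\,\omega\wedge\xi$, where
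$\xi\in H^1(M\otimes N(1-n))$ is the coboundary of
$\psi(w)\in H^0(E\otimes N(1-n))$. Contraction with $w':N(1-n)\to\OO(-1)$ sends
$\xi$ to the image of $\psi(w,w')\in F$ under \eqref{ident}, as required.
\end{proof}

\section{Curves with Clifford index at most 2}

\subsection{Trigonal curves}

For $d=3$, Proposition~\ref{formula} gives $b_p=p\binom7{p+1}$. This is the first
line of Theorem~\ref{main}.

\subsection{Tetragonal curves}

Let $C$ have gonality $d=4$, and write $N=\OO(a)\oplus\OO(4-a)$ with $a\ge2$.
Proposition~\ref{formula} gives
\[
b_4=24+20\,h^0(N(-3)),\qquad b_5=5+15\,h^0(N(-4)),\qquad b_6=6\,h^0(N(-5)).
\]
By Petri's theorem $a\le4$. For $a=4,3,2$ we get $(64,20,0)$, $(44,5,0)$ and
$(24,5,0)$. By Lemma~\ref{gon}, lines two to four of Theorem~\ref{main} concern
exactly the curves of gonality 4. They follow from the next theorem.

\begin{theorem}\label{tetra}
a) If $C$ has a $g^2_6$ or a $g^3_8$, then $a=4$. If $C$ has a $g^2_7$ or a base
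point free $g^1_5$, then $a\ge3$.

\noindent b) If $a=4$, then $C$ has a $g^2_6$ or a $g^3_8$. If $a=3$, then $C$
has a base point free $g^2_7$.
\end{theorem}

\begin{proof}
a) Let $L$ be a $g^r_n$ of one of the four kinds. Write $\pi_*L=\bigoplus\OO(l_i)$
with $l_1\ge\dots\ge l_4$, so that $\sum l_i=n-12$. If $l_2<0$, the moving part
of $|L|$ is $l_1A$ with $l_1\ge r$. This is impossible, because $n<4r$ for
$r\ge2$, and $4\nmid5$. Hence $l_2\ge0$.

We claim that $l_1+l_2\ge r-1$. This is clear for $r=1$. For $n=6,7,8$ the bundle
$K-L-A$ has degree $6,5,4$, hence at most $3,2,2$ sections by Lemma~\ref{gon}. In
each case $h^0(L+A)\le r+3$. By \eqref{trick} we get
$\sum\max(l_i,0)=h^0(L-A)\ge r-1$. The claim follows, since $l_2\ge0$ and
$r-1\le2$.

Multiplication followed by the trace is a perfect pairing
$\pi_*L\otimes\pi_*(K-L)\to\OO(-2)$. Let $U=\OO(l_1)\oplus\OO(l_2)$, and let
$U'\subset\pi_*(K-L)$ be its annihilator, which has rank 2 and degree
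$8-n+l_1+l_2$. Multiplication maps $U\otimes U'$ to $E$, and its determinant is a
map $\wedge^2U\otimes\wedge^2U'\to N$. This map is not zero. Indeed, a $2\times2$
matrix of linear forms with zero determinant has dependent rows or columns, which
is impossible here because $\Bbbk(C)$ is a field. Therefore
\[
a\ge 8-n+2(l_1+l_2)\ge6-(n-2r).
\]

b) Let $a\in\{3,4\}$ and $0\ne q\in H^0(N(-a))$. The space $H^0(E^*(2))$ has
dimension at least 3, and for $\xi$ in it the value $q(\xi)$ lies in
$H^0(\OO(4-a))$, of dimension at most 2. So $q(\xi)=0$ for some $\xi\ne0$. Let
$U=\OO(i)\oplus\OO(j)$ be the kernel of $\xi:E\to\OO(2)$, with basis $x,y$. Then
$i+j\ge4$, and $q$ is a section of $(U\cdot E)(-a)$. The kernel of
$U\otimes E\to U\cdot E$ is $\OO(i+j)$, and $H^1(\OO(i+j-a))=0$. Hence
$q=xy'-yx'$ with $x'\in H^0(E(j-a))$ and $y'\in H^0(E(i-a))$. In other words, $q$
is the determinant of a pairing $U\otimes U'\to E$ with $U'=\OO\oplus\OO(a-i-j)$.

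We may twist $U$ and $U'$ by opposite line bundles and interchange them. In this
way $(\deg U,\deg U')$ becomes $(1,2)$ if $a=3$, and $(2,2)$ or $(1,3)$ if $a=4$.
Lemma~\ref{factor} gives $L$ with $(h^0(L),h^0(K-L))$ at least $(3,4)$, $(4,4)$
or $(3,5)$ respectively. The degrees of $L$ and $K-L$ add up to 16. So in the
three cases $C$ has a $g^2_7$ or $g^3_8$; a $g^3_8$; a $g^2_6$ or $g^4_9$. A
$g^4_9$ yields a $g^3_8$. For $a=3$, part a) excludes both a $g^3_8$ and a base
point of the $g^2_7$.
\end{proof}

\section{Curves with Clifford index 3}

\subsection{Results}

In this section $C$ has gonality 5. By Lemma~\ref{gon} it has no $g^2_6$ and no
$g^3_8$. We prove the fifth and sixth lines of Theorem~\ref{main}:

\begin{theorem}\label{penta}
We have $b_5=b_6=0$. If $C$ has a $g^2_7$, then $b_4=24$. Otherwise $k\le3$ and
$b_4=4k$.
\end{theorem}

\subsection{Pentagonal curves and scrolls}\label{pent}

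Fix a pencil $A$ of degree 5. As $K-2A$ has degree 6, we have
$1+\#\{i:e_i=0\}=h^0(K-2A)\le2$. So $E$ has type $(2,1,1,1)$, $(2,2,1,0)$ or
$(3,1,1,0)$. By Riemann--Roch these are the cases $m_A=1,2,3$, and
\[
m_A=h^0(K-2A)+h^0(K-3A).
\]
Write $N=\bigoplus\OO(a_i)$ with $a_1\ge\dots\ge a_5$ and $\sum a_i=6$. Then
$\psi$ is a skew matrix with entries $\psi_{ij}\in H^0(E(a_i+a_j-3))$, and $C$ is
the locus in $X$ where it has rank at most 2. Let $P_i\in H^0(N(-a_i))$ be the
Pfaffian that omits the $i$-th row and column. For example,
\begin{equation}\label{P1}
P_1=\psi_{23}\psi_{45}-\psi_{24}\psi_{35}+\psi_{25}\psi_{34}.
\end{equation}

\begin{lemma}\label{basic}
a) Over $\Bbbk(\PP^1)$, every nontrivial combination of the rows of $\psi$ has
three independent entries.

\noindent b) Let $m_A\ge2$. Along the curve $\Gamma=\{x_1=x_2=x_3=0\}\subset X$
all $\psi_{ij}$ with $a_i+a_j\le2$ vanish, but $\psi$ has generically rank 4.

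\noindent c) Let $m_A=2$ and $H^0(K-2A)=\langle u,v\rangle$. No nonzero section
of $N(-3)$ lies in $Fu+Fv$. If $|K-2A|$ is base point free, the sections of
$N(-2)$ in $Vu+Vv$ form a space of dimension at most 1.
\end{lemma}

\begin{proof}
a) Otherwise a change of basis over $\Bbbk(\PP^1)$ gives $\psi_{35}=\psi_{45}=0$.
Then \eqref{P1} contradicts \eqref{irr}.

b) Since $e_4=0$, sections of $E(-j)$ with $j\ge1$ do not involve $x_4$. The
rational curve $\Gamma$ is not contained in $C$.

c) Let $Z$ be the base divisor of $|K-2A|$; it has degree at most 1. For $j=0,1$
the pairs $(y,y')\in H^0(K-jA)^2$ such that $yu+y'v$ vanishes on $C$ form a space
of dimension $h^0((2-j)A+Z)$. This is 2 for $j=1$, and 4 for $j=0$ and $Z=0$. The
space contains $H^0(\OO(2-j))\cdot(v,-u)$, of dimension $3-j$, and for these
pairs $yu+y'v$ is zero on $X$.
\end{proof}

\begin{lemma}\label{types}
In a suitable basis of $N$, the matrix $\psi$ has one of the following types.
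\begin{itemize}
\item[\rm(1)] $(a_i)=(2,1,1,1,1)$ and $m_A=1$.
\item[\rm(2)] $(a_i)=(2,2,1,1,0)$ and $\psi_{35},\psi_{45}\in H^0(K-2A)$ are
independent over $\Bbbk$, so that $m_A\ge2$.
\item[\rm(3)] $(a_i)=(2,2,1,1,0)$ and $\psi_{45}=0$. In this case $C$ has a
$g^2_7$.
\end{itemize}
\end{lemma}

\begin{proof}
A section of $N(-3)$ involves only monomials $x_ix_j$ with $e_i+e_j\ge3$. So it
is divisible by $x_1$ if $m_A\ne2$, and it lies in $Fx_1+Fx_2$ if $m_A=2$. By
\eqref{irr} and Lemma~\ref{basic}c) it is zero. Thus $a_1\le2$. If $a_5<0$, the
last row of $\psi$ involves only $x_1$ and $x_2$, against Lemma~\ref{basic}a).
This leaves $(2,1,1,1,1)$, $(2,2,1,1,0)$ and $(2,2,2,0,0)$.

In the first case the entries with $a_i+a_j\ge3$ lie in one row and column. In
the last case they lie in a principal $3\times3$ block. Skew matrices of these
shapes have rank at most 2, so in both cases $m_A=1$ by Lemma~\ref{basic}b). In
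the last case it follows that $\psi_{45}\in H^0(K-3A)=0$.

Whenever $\psi_{45}=0$, the Pfaffians $P_1,P_2,P_3$ are up to sign the minors of
\[
\mu=\begin{pmatrix}\psi_{14}&\psi_{24}&\psi_{34}\\
\psi_{15}&\psi_{25}&\psi_{35}\end{pmatrix},
\]
and $\mu$ has no kernel on either side by Lemma~\ref{basic}a). So
Lemma~\ref{factor} applies. For $(2,2,2,0,0)$ take $U=\OO^2$ and $U'=\OO(1)^3$.
Then $h^0(L)\ge2$ and $h^0(K-A-L)\ge3$, which gives the contradiction
$11=\deg(K-A)\ge5+7$. For $(2,2,1,1,0)$ take $U=\OO\oplus\OO(1)$ and
$U'=\OO^2\oplus\OO(1)$. Then $h^0(L)\ge3$ and $h^0(K-L)\ge4$. Hence
$\deg(K-L)\ge9$, and $L$ is a $g^2_7$.
\end{proof}

In all three types $W=H^0(N^*(1))$ has dimension 4. We put
\[
\theta=\psi|_W:\wedge^2W\to F,\qquad Q=\Pf(\theta)\in S^2F,\qquad
\alpha=\alpha_4:\wedge^2F\otimes W\to\wedge^3F\otimes W^* .
\]
So $\alpha$ is the wedge product with $\theta$, a map between spaces of dimension
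40. In type (1), $\theta$ is the lower right $4\times4$ block of $\psi$, and $Q$
pulls back to $P_1$ on $X$. In types (2) and (3), with $u=\psi_{35}$ and
$v=\psi_{45}$,
\begin{equation}\label{theta}
\theta=\begin{pmatrix}
0&\psi_{34}&su&tu\\ -\psi_{34}&0&sv&tv\\ -su&-sv&0&0\\ -tu&-tv&0&0
\end{pmatrix},\qquad Q=(tu)(sv)-(su)(tv).
\end{equation}

\begin{corollary}\label{b4}
We have $b_4=4+\dim\ker\alpha$ and $b_5=b_6=0$.
\end{corollary}

\begin{proof}
By Proposition~\ref{formula} and Lemma~\ref{types} we only have to show that
$\alpha_5$ is injective. In type (1) its source is zero. Otherwise $H^0(N^*)$ is
spanned by the last basis vector, and $\ker\alpha_5$ consists of the
$\omega\in\wedge^3F$ whose wedge product with
$\langle\psi_{15},\psi_{25}\rangle+Gu+Gv$ is zero. By Lemma~\ref{basic}a) this
space has rank at least 3 over $\Bbbk(\PP^1)$. In particular $Gu$ or $Gv$ is
nonzero, and has dimension 2 over $\Bbbk$ but rank 1 over $\Bbbk(\PP^1)$. So the
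space has dimension at least 4 over $\Bbbk$, which forces $\omega=0$.
\end{proof}

\subsection{The $g^2_7$ case}

\begin{proposition}\label{unique}
In types {\rm(1)} and {\rm(2)}, $Q$ is nonzero and spans the kernel of
$S^2F\to H^0(2K-2A)$.
\end{proposition}

\begin{proof}
In type (1), $F$ defines a morphism $X\to\PP^4$, which is surjective because
$(H-R)^4=1$. So the kernel embeds in $H^0(N(-2))=\langle P_1\rangle$, and $Q$
maps to $P_1$.

In type (2), $F$ is $\langle sx_1,tx_1,sx_2,tx_2,x_3\rangle$ or
$\langle s^2x_1,stx_1,t^2x_1,x_2,x_3\rangle$. So the closure of the image of $X$
in $\PP^4$ is a quadric, of rank 4 if $m_A=2$ and of rank 3 if $m_A=3$. By
\eqref{theta} its equation is $Q$. Any other quadric in the kernel would give a
nonzero section of $N(-2)$ not involving $x_4$. After a change of basis in
$\OO(2)^2\subset N$, this section is $P_1$. The coefficients $c,c'$ of $x_4$ in
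$\psi_{23},\psi_{24}$ are constants, and by \eqref{P1} the coefficient of $x_4$
in $P_1$ is $cv-c'u$. Hence $c=c'=0$. Then along $\Gamma$ the matrix $\psi$
vanishes outside its first row and column, against Lemma~\ref{basic}b).
\end{proof}

\begin{corollary}\label{g27}
If $C$ has a $g^2_7$, then $\psi$ has type {\rm(3)} and $b_4=24$.
\end{corollary}

\begin{proof}
Let $L$ be a $g^2_7$. As $K-L-A$ has degree 4, we have $h^0(L+A)\le5$. By
\eqref{trick}, $L=A+D$ with $D$ effective of degree 2. Since
$h^0(K-A-D)=h^0(K-L)\ge4$, the restriction of $F$ to $D$ has rank at most 1, and
so has that of $S^2F$. But $2K-2A$ is very ample, being of degree 22. So the
15-dimensional space $S^2F$ does not map onto the 14-dimensional space
$H^0(2K-2A)$, and the kernel has dimension at least 2. By
Proposition~\ref{unique} we are in type (3).

Now $v=0$ in \eqref{theta}. By Lemma~\ref{basic}a), applied to combinations of
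the last two rows of $\psi$, the forms $\psi_{34}$ and $u$ are independent over
$\Bbbk(\PP^1)$. So $(f_1,f_2,f_3)=(\psi_{34},su,tu)$ are independent in $F$. Up
to sign, $\alpha$ is the direct sum of
\[
\wedge^2F\to(\wedge^3F)^3,\quad\omega\mapsto(\omega\wedge f_i)_i,
\qquad\text{and}\qquad
(\wedge^2F)^3\to\wedge^3F,\quad(\omega_i)_i\mapsto\textstyle\sum\omega_i\wedge f_i .
\]
The first map is injective and the second is surjective. Hence $\alpha$ has rank
20, and $b_4=24$.
\end{proof}

\subsection{The rank of $\alpha$}

The following lemma is pure linear algebra. Note that $Q$ has rank at least 4 if
$\theta$ is surjective, since $Q$ is then a hyperplane section of the
nondegenerate Pfaffian form on $\wedge^2W^*$.

\begin{lemma}\label{rank}
Suppose that $Q$ has rank $r\ge3$. Then
\[
\dim\ker\alpha=\begin{cases}
0&\text{if $r=5$,}\\
4&\text{if $r=4$ and $\theta$ is surjective,}\\
8&\text{if $\theta$ is not surjective.}
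\end{cases}
\]
\end{lemma}

\begin{proof}
Choose a basis $f_1,\dots,f_5$ of $F$ with $Q=f_1^2+\dots+f_r^2$, and write
$\theta=\sum f_i\theta_i$ with skew maps $\theta_i:W\to W^*$. If $\theta$ is not
surjective, we can choose the basis so that $\theta_5=0$. A skew $4\times4$
matrix $\Theta$ has an adjugate $\Theta^\#$, linear in $\Theta$, with
$\Theta\Theta^\#=\Theta^\#\Theta=\Pf(\Theta)\cdot1$. Let $\gamma_i$ be the
endomorphism of $W\oplus W^*$ given by $\theta_i$ on $W$ and by $\theta_i^\#$ on
$W^*$. Then $(\sum f_i\gamma_i)^2=Q\cdot1$. So the $\gamma_i$ anticommute, and
$\gamma_1,\dots,\gamma_r$ are invertible.

Let $F_n=\langle f_1,\dots,f_n\rangle$, and let
$D_n=\sum_{i\le n}(f_i\wedge\cdot\,)\otimes\gamma_i$ act on
$\wedge F_n\otimes(W\oplus W^*)$. Then $\alpha$ is the restriction of $D_5$ to
$\wedge^2F\otimes W$. Let $T_j$ be the vector space whose basis is the set of
$j$-element subsets of $\{1,\dots,n\}$, and define $\sigma:T_j\to T_{j+1}$ by
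$\sigma(I)=\sum_{i\notin I}(I\cup\{i\})$. For $n\le r$ we have an isomorphism
\[
T_j\otimes(W\oplus W^*)\to\wedge^jF_n\otimes(W\oplus W^*),\qquad
I\otimes w\mapsto f_I\otimes\gamma_Iw,
\]
where $f_I$ and $\gamma_I$ are the products over $I$ in increasing order. The
signs from reordering the $f_i$ and the $\gamma_i$ cancel. Hence this isomorphism
turns $D_n$ into $\sigma\otimes1$.

The map $\sigma$ is injective on $T_j$ for $2j<n$, as is well known
(cf.\ \cite{G66}). Indeed $\sigma^{t}\sigma=\sigma\sigma^{t}+(n-2j)\cdot1$ is
positive definite over $\mathbb{Q}$. For $r=5$, the case $n=5$, $j=2$ shows that
$\alpha$ is injective.

Let $r=4$ and let $\theta$ be surjective. Then $\theta_5$ is nonzero with
Pfaffian zero, so it has rank 2. Take $n=4$ and separate the terms that contain
$f_5$. Then $\alpha$ becomes
\[
(T_2\otimes W)\oplus(T_1\otimes W^*)\to(T_3\otimes W)\oplus(T_2\otimes W^*),
\qquad(x,y)\mapsto(\sigma x,\ \theta_5x+\sigma y).
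\]
If $(x,y)$ is in the kernel, then $\sigma^2y=-\theta_5\sigma x=0$. The map
$\sigma^2:T_1\to T_3$ is bijective, since its matrix has 0 on the diagonal and 2
elsewhere. Hence $y=0$, and $\ker\alpha=\ker(\sigma|_{T_2})\otimes\ker\theta_5$
has dimension $(6-4)\cdot2=4$.

Finally let $\theta_5=0$. Then $\alpha$ is the direct sum of
$D_4:F_4\otimes W\to\wedge^2F_4\otimes W^*$ and
$D_4:\wedge^2F_4\otimes W\to\wedge^3F_4\otimes W^*$. Up to sign these two maps
are transposes of each other under the wedge pairing. Separating the terms that
contain $f_4$ makes the first one block triangular. Its diagonal blocks are
$D_3$ in degrees $j=0$ and $j=1$, which are injective. So both maps have rank 16,
and $\dim\ker\alpha=8$.
\end{proof}

\subsection{Geometric interpretation}

Assume now that $C$ has no $g^2_7$. Then every pencil of degree 5 has type (1)
or (2). By Proposition~\ref{unique} and Section~\ref{series}, $Q$ has rank at
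least 3, and $K-A$ has at most one splitting
\begin{equation}\label{split}
K-A=B+B'+Z .
\end{equation}
The splitting exists exactly if $Q$ is singular. As $\deg(K-A)=11$, the degrees
of $B,B',Z$ are $5,6,0$ or $5,5,1$, and both pencils are complete.

\begin{proposition}\label{count}
If $Q$ is smooth, then $k=1$. Otherwise $k=2+\deg Z\le3$.
\end{proposition}

\begin{proof}
A pencil $A'$ of degree 5 occurs in a splitting of $K-A$ if and only if
$h^0(K-A-A')\ge2$. For $A'\ne A$ this always holds, because $h^0(A+A')\ge4$ by
\eqref{trick}. For $A'=A$ it means $m_A\ge2$. Moreover $A$ occurs twice if and
only if $K-3A$ is effective, that is, $m_A=3$.

So $k=1$ if there is no splitting. If there is one, every pencil of degree 5
appears in the list $(A,B,B')$, and $A$ appears exactly $m_A$ times. The relation
$K=A+B+B'+Z$ is symmetric in the three pencils, so any other pencil $A'$ of
degree 5 leads to the same list and appears $m_{A'}$ times in it. Thus $k$ is the
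number of members of degree 5.
\end{proof}

\begin{proposition}\label{three}
Choose $A$ with $m_A$ minimal. Then $k=3$ if and only if $\theta$ is not
surjective.
\end{proposition}

\begin{proof}
If $Q$ has rank 5, then $k=1$ and $\theta$ is surjective. If $Q$ has rank 3, then
$B=B'$, so $k=3$, and $\theta$ is not surjective. Let $Q$ have rank 4.

In type (2) we then have $m_A=2$. Since $m_A$ is minimal and $k\le3$, we get
$k=2$. So $Z=0$, and $|K-2A|$ is base point free. If $\theta$ were not
surjective, $\psi_{34}$ would lie in the hyperplane $Gu+Gv\subset F$. Then $P_1$
and $P_2$ would both lie in $Vu+Vv$, against Lemma~\ref{basic}c).

In type (1) consider the surjective morphism $X\to\PP^4$ and the vertex $o$ of
$Q$. By Proposition~\ref{count}, $k=3$ means that some point of $C$ maps to $o$.
On the other hand, $\theta$ fails to be surjective exactly if its entries have a
common zero in $\PP^4$. Such a zero is a singular point of $Q$, so the condition
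is $\theta(o)=0$.

If $\theta(o)=0$, take any $x\in X$ over $o$. Then $\psi(x)$ has rank at most 2,
so $x\in C$. Conversely, let $x\in C$ lie over $o$ and suppose that
$\theta(o)\ne0$, say $\psi_{23}(x)\ne0$. Near $x$, the syzygies given by rows 2
and 3 of $\psi$ express $P_3$ and $P_2$ through $P_1,P_4,P_5$. These three
Pfaffians therefore generate the ideal of $C$, which is smooth of codimension 3.
So $dP_1(x)\ne0$. This is impossible, because $P_1$ is the pull-back of $Q$ and
$Q$ is singular at $o$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{penta}]
By Corollaries~\ref{b4} and~\ref{g27} we may assume that $C$ has no $g^2_7$.
Choose $A$ with $m_A$ minimal. By Propositions~\ref{count} and~\ref{three}, the
three cases of Lemma~\ref{rank} are the cases $k=1,2,3$. Hence
$b_4=4+4(k-1)=4k$.
\end{proof}

\section{Examples and complements}

We have established the list in Theorem~\ref{main}. It remains to see that all
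its cases occur. Afterwards we recover two further statements of \cite{Sa06},
which were not needed above.

\subsection{Examples}

Trigonal curves of genus 9 exist, and by the Brill--Noether theorem the general
curve has no $g^1_5$. For most other cases we choose the equations first. Let $E$
be ample, and suppose that two conics or five Pfaffians as in
Theorem~\ref{structure} define a smooth scheme $C\subset X$ of the expected
codimension. The Koszul complex or the Pfaffian complex then resolves $\OO_C$. It
shows that $C$ is connected of genus 9, that $K=H|_C$, and that $E$ and $N$ are
the bundles of the cover $C\to\PP^1$.

For $E=\OO(2)^3$ and $a=2,3,4$, general members of $|2H-aR|$ and $|2H-(4-a)R|$
meet in a smooth curve by Bertini's theorem. It is not trigonal, by the
Castelnuovo--Severi inequality. This gives lines two to four.

For the fifth line let $C$ be the normalization of an irreducible plane septic
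with exactly six nodes, and let $L$ be its $g^2_7$. Projection from a node has
degree 5, so by Castelnuovo--Severi there is no pencil of degree at most 3. A
pencil $A$ of degree 4 would satisfy $h^0(L-A)\ge1$, by the proof of
Theorem~\ref{tetra}a). The septic would then have a triple point.

For the sixth line take $E$ and $N$ as in type (1). Choose $\theta$ surjective
with $Q$ of rank 5, surjective with $Q$ of rank 4, or not surjective with $Q$ of
rank 4, and move it by a general element of $\mathrm{GL}(F)$. Then
$\{P_1=0\}\subset X$ is smooth outside the single point $x$ over the vertex of
$Q$, if there is a vertex. Choose the first row $\rho\in V^4$ of $\psi$ general.
On $\{P_1=0\}\setminus\{\theta=0\}$, the scheme $C$ is the zero scheme of the
image of $\rho$ in the cokernel of $\theta:\OO(R)^4\to\OO(H)^4$. This bundle has
rank 2 and is generated by $V^4$. So on this open set $C$ is a smooth curve that
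avoids $x$. In the third case $\theta(x)=0$, and in a suitable basis the only
nonzero entries $\psi_{ij}$ with $2\le i<j$ are
$\psi_{24},\psi_{25},\psi_{34},\psi_{35}$. They are local coordinates at $x$. The
linear parts of $P_2,\dots,P_5$ say that this $2\times2$ block is proportional to
$(\psi_{1i}(x)\psi_{1j}(x))$, so $C$ is smooth at $x$ too.
Proposition~\ref{formula} gives $b_5=0$, so $C$ has gonality 5. It has no $g^2_7$
by Corollary~\ref{g27}, and $b_4=4,8,12$ by Lemma~\ref{rank}. This completes the
proof of Theorem~\ref{main}.

\subsection{Deformation}

The following result justifies the word multiplicity. We prove it by the usual
parameter count for splitting strata (cf.\ \cite{CL21}).

\begin{proposition}
A curve of gonality 5 without a $g^2_7$ is a limit of such curves that have the
same $k$ and only pencils of multiplicity one.
\end{proposition}

\begin{proof}
Let $k\in\{2,3\}$. The cover $\pi$ has a universal deformation, with fixed
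target, over a smooth base of dimension 26. Shrink the base so that no fibre has
a $g^1_4$ or a $g^2_7$. Theorem~\ref{structure} holds in families \cite{C96}, so
$\theta$ varies algebraically. By Theorem~\ref{penta} and Lemma~\ref{rank}, the
condition $k\ge2$ means $\det Q=0$, and $k=3$ means that the $5\times6$ matrix of
$\theta:\wedge^2W\to F$ drops rank. So every component of the locus with given
$k$ has dimension at least $27-k$.

A cover with $m_A\ge2$ has type (2). It is determined by
$\psi\in H^0(\wedge^2N\otimes E(-3))$, a space of dimension
$13+4\cdot9+3\cdot5+2\cdot2=68$. The group $\Aut E\times\Aut N$ has dimension
$18+27$ if $m_A=2$, and $20+27$ if $m_A=3$. The stabilizer of $\psi$ has
dimension 1: up to the finite group $\Aut C$, it consists of pairs of scalars
subject to one relation. So these covers depend on at most 24 and 22 parameters
respectively. For $m_A=2$ and $k=3$ we also have $\psi_{34}\in Gu+Gv$, which
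leaves at most 23. In each case the number is at most $26-k$. Since a curve has
only finitely many pencils of degree 5, the same bound holds for all covers whose
source has some multiple pencil. They are therefore nowhere dense in the locus
with given $k$.
\end{proof}

\subsection{Determinantal surfaces}

\begin{proposition}
A curve of gonality 5 lies on an integral surface $Y\subset X$ defined by the
minors of a $2\times3$ matrix of relative linear forms.
\end{proposition}

\begin{proof}
Let $z$ generate $\Bbbk(C)$ over $\Bbbk(\PP^1)=\Bbbk(\tau)$, with minimal
polynomial $\phi$. By Euler's formula for traces, the forms
$z^i\,d\tau/\phi'(z)$, $0\le i\le3$, are a basis of $E$ over $\Bbbk(\PP^1)$. So
the generic fibre of $C$ lies on a twisted cubic. Its quadrics span a subbundle
$N'\subset N$ of rank 3, with annihilator $U\subset N^*$ of rank 2. A linear
syzygy among these quadrics is a rational section $w\ne0$ of $N^*$ with
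$\psi(w,U)=0$. By Lemma~\ref{basic}a) the kernel of $\psi(w,\cdot)$ is exactly
$U$, so $w\in U$ and $\psi(U,U)=0$. Hence $\psi$ induces a pairing
$U\otimes(N^*/U)\to E(-3)$ whose minors span $N'$.

In each fibre these are three independent quadrics. If they had a common factor,
a divisor of degree 4 on $C$ would lie in a plane of that fibre and would move in
a $g^1_4$. So they cut out a curve in every fibre. The scheme $Y$ they define is
thus a Cohen--Macaulay surface without vertical components. Its generic fibre is
a twisted cubic, so it is integral.
\end{proof}

\section{Summary}

Apart from classical facts on curves and scrolls, the proof uses only the
structure theorem for covers and, for curves without a $g^1_5$,
Theorem~\ref{HRV}. Both are also inputs of \cite{Sa06}. The description of the
surfaces $Y$ as explicit blowups, which is the main tool there, plays no role
here, and we have not reproved it.

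We have worked in characteristic 0, the standing hypothesis of \cite{Sa06}. The
proof of Lemma~\ref{rank} also shows why characteristic 3 behaves differently.
For $n=5$ the map $\sigma:T_2\to T_3$ is the adjacency matrix of the Petersen
graph, with determinant $\pm48$. In characteristic 3 it has corank one. So for
smooth $Q$ the kernel of $\alpha$ then has dimension 4, where
\cite[Remark 4.5.3]{Sa06} reports 2.

\end{document}
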